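\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\B{\mathbb{B}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cI{\mathcal{I}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\T{{\rm T}}
\def\d{{\rm d}}
\def\Bl{\operatorname{Bl}}

\begin{document}

\title[Oka manifolds and growth conditions]{Projective Oka manifolds\\and growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32Q56, 32H30, 32G05, 14K99}
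\keywords{Oka manifold, Oka principle, finite order, dominability, conic bundle}

\begin{abstract}
We show that the Oka principle for maps from affine manifolds to projective Oka manifolds is compatible with no growth condition.
There is an affine manifold $S$ such that, for every rate of growth, some projective Oka manifold is homotopy equivalent to $S$ but receives no holomorphic homotopy equivalence from $S$ of that growth.
It can be chosen so that all dominant meromorphic maps to it from complex Euclidean spaces also exceed the given rate.
We deduce that dominating sprays obey no universal growth bound.
An appendix gives elementary examples for finite order in dimensions two and three.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Oka principle goes back to Oka and Grauert, and owes its present scope to Gromov \cite{Gro} and Forstneri\v{c} (see \cite{For}).
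Its natural targets are the following manifolds.
Our manifolds are connected, and an {\em affine manifold} is a smooth closed algebraic subvariety of some $\C^N$.

\begin{defn}\label{defn:oka}
We call a complex manifold $Y$ {\em Oka} if, for all $m$ and all compact convex sets $K\subset\C^m$, every $Y$-valued map holomorphic near $K$ is a uniform limit on $K$ of entire maps $\C^m\to Y$.
\end{defn}

Every continuous map from an affine manifold to an Oka manifold is homotopic to a holomorphic map \cite[Theorem 5.4.4]{For}.
Even for a projective target this map is usually transcendental, and one would like to know how fast it has to grow.

\begin{defn}\label{defn:growth}
Let $S\subset\C^N$ be an affine manifold of dimension $k$ with Euclidean K\"ahler form $\beta$, and put $S(r)=\{z\in S:|z|<r\}$.
The {\em characteristic function} of a meromorphic map $f$ from $S$ to a compact K\"ahler manifold $(Y,\omega)$ is
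\begin{align*}
T_f(r)=\int_1^r\frac{\d t}{t^{2k-1}}\int_{S(t)}f^*\omega\wedge\beta^{k-1},\quad r\geq1.
\end{align*}
A {\em growth function} is an increasing function $\varphi:[1,\infty)\to[1,\infty)$.
The map $f$ {\em has growth $\varphi$} if $T_f(r)=O(\varphi(r))$, and it has {\em finite order} if it has growth $r^a$ for some $a>0$.
\end{defn}

Griffiths \cite{Gri} and Cornalba and Griffiths \cite{CorGri} proposed an Oka principle with growth conditions on affine manifolds, in which the holomorphic objects are required to have finite order.
They were concerned with vector bundles, and thus with maps to Grassmannians.
Since the Oka principle now holds for all Oka targets, the problem arises whether it holds for all projective Oka targets with finite order, or at least with some faster rate of growth fixed in advance.
We answer both questions in the negative.

The obstruction already appears for dominant maps, that is, maps which are submersions at some point.
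A $k$-dimensional complex manifold is {\em dominable} if it receives a dominant holomorphic map from $\C^k$.
Every Oka manifold is dominable.
The growth of dominant maps is known to reflect the geometry of the target: Campana and Winkelmann \cite{CamWin} proved that a $k$-dimensional compact K\"ahler manifold is rationally connected if it receives a dominant meromorphic map from $\C^k$ of order less than two.
Our first theorem shows that the growth needed to dominate a projective Oka manifold has no bound at all, even in a single deformation family.

\begin{thm}[Unbounded growth of dominant maps]\label{thm:dominant}
There is a smooth family $(Y_t)_{t\in B}$ of projective manifolds over a ball with the following property.
For every growth function $\varphi$ and every dominable affine manifold $S$, there is a dense $G_\delta$ set of parameters $t\in B$ for which
\begin{enumerate}
\item $Y_t$ is Oka, and
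\item no dominant meromorphic map $S\dashrightarrow Y_t$ has growth $\varphi$.
\end{enumerate}
\end{thm}

Taking $S=\C^m$ for all $m$ and intersecting the resulting sets, we get the following.

\begin{cor}\label{cor:entire}
For every growth function $\varphi$ there is a projective Oka manifold $Y$ such that every dominant meromorphic map $f:\C^m\dashrightarrow Y$, $m\in\N$, satisfies
$\limsup_{r\to\infty}T_f(r)/\varphi(r)=\infty$.
\end{cor}

The closest earlier work is that of Wu and Zhou \cite{WuZho}.
They constructed a family of blowups of abelian varieties in which the Oka fibers form a dense $G_\delta$ set, while almost every fiber is not dominable.
Their Jacobian estimate (Theorem \ref{thm:WZ}) is the analytic input to our proof.
It concerns only the fibers that are not Oka, and we transfer it to the Oka fibers by a category argument.
A blowup of an abelian variety always receives a dominant meromorphic map of order two, so we also have to replace blowups by varieties that obstruct meromorphic lifts.
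We use conic bundles for this purpose.
The fibers of our family have dimension $1001$, a number inherited from \cite{WuZho}.

The second theorem concerns the Oka principle in its most basic form, without approximation or interpolation.

\begin{thm}[Failure of the Oka principle with growth conditions]\label{thm:principle}
There is an affine manifold $S$ with the following property.
For every growth function $\varphi$ there is a projective Oka manifold $Y$, homotopy equivalent to $S$, such that no holomorphic homotopy equivalence $S\to Y$ has growth $\varphi$.
\end{thm}

The target has to depend on $\varphi$ (Remark \ref{rem:quantifiers}).
For finite order alone much smaller examples suffice, and they do not depend on \cite{WuZho}.
The principle fails for maps from the affine quadric surface to the blowup of an abelian surface at one point (Example \ref{ex:surface}).
There is also a projective Oka threefold which receives no dominant meromorphic map of finite order from any $\C^m$ (Example \ref{ex:threefold}).

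All our targets have nontrivial Albanese maps, and our results say nothing about Grassmannians.
Rationally connected projective manifolds are Oka by a theorem of An, Du, Guo, Wang and Xie \cite{ADGWX}, which suggests the following question.

\begin{prob}
Is every continuous map from an affine manifold to a rationally connected projective manifold homotopic to a holomorphic map of finite order?
\end{prob}

Section \ref{sec:dominant} contains the construction of the family and the proof of Theorem \ref{thm:dominant}.
Theorem \ref{thm:principle} is deduced in Section \ref{sec:principle}.
In Section \ref{sec:applications} we draw consequences for sprays and for interpolation on large balls.
The two examples of low dimension are treated in the appendix.

\section{Proof of Theorem \ref{thm:dominant}}\label{sec:dominant}

We write $\B^n$ for the unit ball in $\C^n$.
For a holomorphic map $g$ from a domain in $\C^n$ to a torus $\C^n/\Lambda$, we denote its Jacobian determinant by $Jg$.

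\begin{defn}\label{defn:critical}
A holomorphic map $g:X\to A$ between complex manifolds is {\em critical over} a subset $Z\subset A$ if it is not a submersion at any point of $g^{-1}(Z)$.
\end{defn}

If $g$ is critical over $Z$, then so is $g\circ h$ for every holomorphic map $h$ into $X$.
Moreover, $g$ is critical over the closure of $Z$, because submersions are open.
A map which lifts to a blowup along a center of codimension at least two is critical over that center.
Kusakabe \cite[Appendix]{Kus} combined this observation with the normal family argument of Rosay and Rudin \cite{RosRud} to construct non-Oka blowups of $\C^n$.
We need an analogue for meromorphic lifts.

\begin{defn}\label{defn:conic}
Let $A$ be an abelian variety and $s=(s_0,s_1,s_2)$ be a triple of nonzero sections of a line bundle on $A$.
A {\em conic bundle of type $s$} is a projective manifold $Y$ together with a holomorphic map
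\begin{align*}
Y\to\{(p,[u:v:w])\in A\times\P^2:s_0(p)u^2=s_1(p)v^2+s_2(p)w^2\}
\end{align*}
which is an isomorphism over $\{s_0s_1s_2\neq0\}\subset A$.
We denote the projection by $\pi:Y\to A$, and put
\begin{align*}
Z(s)=\{s_0\neq0,\ s_1=s_2=0,\ \d(s_1/s_0)\wedge\d(s_2/s_0)\neq0\}\subset A.
\end{align*}
\end{defn}

The next lemma restates the classical fact that the quaternion algebra defined by two local coordinates does not split.

\begin{lem}\label{lem:obstruction}
Let $Y$ be a conic bundle of type $s$ and $f:X\dashrightarrow Y$ be a meromorphic map from a complex manifold.
Then $\pi\circ f$ is holomorphic and critical over $Z(s)$.
\end{lem}

\begin{proof}
Meromorphic maps from manifolds to complex tori are holomorphic.
Suppose that $g=\pi\circ f$ is a submersion at a point $x\in g^{-1}(Z(s))$.
Then $x_1=(s_1/s_0)\circ g$ and $x_2=(s_2/s_0)\circ g$ belong to a coordinate system centered at $x$.
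The $\P^2$-component of $f$ is given by holomorphic germs $u,v,w$ at $x$, not all zero, with
\begin{align*}
u^2=x_1v^2+x_2w^2.
\end{align*}
In particular $v$ and $w$ are not both zero.
The lowest homogeneous terms of $x_1v^2$ and $x_2w^2$ cannot cancel, since $x_1$ divides the former to an odd power and the latter to an even power.
Thus the right side has odd vanishing order at $x$, and it cannot be a square.
\end{proof}

To find Oka manifolds among conic bundles, we use the following criterion in terms of local sprays.

\begin{thm}[{\cite[Theorem 1.9 and Lemma 2.1]{ADGWX}}]\label{thm:local}
Let $Y$ be a complex manifold of dimension $N$.
Suppose that every point $y$ outside a proper closed complex subvariety has a neighborhood $V$ with holomorphic maps $h_j:V\times\C\to Y$, $j=1,\ldots,N$, such that each $h_j(\cdot,0)$ is the inclusion and the vectors $\partial_\zeta|_{\zeta=0}h_j(y,\zeta)$ form a basis of $\T_yY$.
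Then $Y$ is Oka.
\end{thm}

Elliptic subgroups were used to obtain Oka blowups of abelian varieties in \cite{ADGWX2,WuZho}.
For conic bundles we combine them with Tsen's theorem.

\begin{lem}\label{lem:oka}
If $A$ is isogenous to a product of elliptic curves, then every conic bundle $Y$ of type $s$ over $A$ is Oka.
\end{lem}

\begin{proof}
Let $n=\dim A$, and choose elliptic subgroups $E_1,\ldots,E_n\subset A$ whose tangent lines span $\T_0A$.
Fix $E=E_j$ and an abelian subvariety $A'$ such that the addition map $A'\times E\to A$ is an isogeny.
Put $K=\C(A')$.
The pullback of $Y$ to $A'\times E$ has as its generic fiber a smooth conic over $K(E)$.
By Tsen's theorem this conic has a point over $\overline K(E)$, and hence over $K'(E)$ for a finite extension $K'/K$.
Consequently there are a smooth variety $W$, a generically finite dominant morphism $a:W\to A'$ and a generically finite dominant rational map
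\begin{align*}
\Phi:W\times\P^1\times E\dashrightarrow Y,\qquad\pi\circ\Phi(w,z,e)=a(w)+e.
\end{align*}

The indeterminacy locus of $\Phi$ has codimension at least two, so its projection to $W\times\P^1$ is not dense.
Therefore $\Phi$ is a morphism on $U\times E$ for a nonempty Zariski open set $U\subset W\times\P^1$.
The image of the \'etale locus of $\Phi|_{U\times E}$ is a nonempty Zariski open subset of $Y$.
Near any of its points, choose a local inverse $y\mapsto(u(y),e(y))$ and define
\begin{align*}
h_j(y,\zeta)=\Phi(u(y),e(y)+\exp\zeta),\quad\zeta\in\C,
\end{align*}
where $\exp:\C\to E$ is a universal covering homomorphism.
The differential of $\pi$ sends $\partial_\zeta|_{\zeta=0}h_j$ to a nonzero vector tangent to $E_j$.

For the same reason, $\Phi$ is defined along the whole curve $\{w\}\times\P^1\times\{e\}$ for all $(w,e)$ in a nonempty Zariski open subset of $W\times E$.
Using local inverses with $z\neq\infty$ and the translations $z\mapsto z+\zeta$, we obtain maps $h_{n+1}$ near all points of a nonempty Zariski open subset of $Y$.
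The vector $\partial_\zeta|_{\zeta=0}h_{n+1}$ is nonzero and lies in the kernel of $\d\pi$.
On the intersection of these $n+1$ Zariski open sets the $n+1$ vectors form a basis, and Theorem \ref{thm:local} applies.
\end{proof}

We now state the part of the theorem of Wu and Zhou that we need.

\begin{thm}[{\cite[Theorem 1.1]{WuZho}}]\label{thm:WZ}
Let $n\geq1000$.
There is a smooth projective family $\cM\to B$ over a ball in the Siegel upper half space of degree $n$, whose fibers admit maps
\begin{align*}
\rho_t:M_t\to A_t=\C^n/(\Z^n+t\Z^n)
\end{align*}
that are compositions of blowups along smooth centers of codimension two, with the following property.
For almost every $t\in B$ there is a constant $C_t$ such that $|J(\rho_t\circ h)(0)|\leq C_t$ for all holomorphic maps $h:\B^n\to M_t$.
\end{thm}

Fix $n=1000$, and let $\Sigma_t\subset A_t$ be the image of the exceptional locus of $\rho_t$.
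It has codimension at least two.
A map which is critical over $\Sigma_t$ need not lift to $M_t$, but it still satisfies an estimate of the same kind.

\begin{lem}\label{lem:jacobian}
Let $t$ be a parameter for which the constant $C_t$ exists.
If a holomorphic map $g:R\B^n\to A_t$ is critical over $\Sigma_t$, then $R^n|Jg(0)|\leq2^{n(n+2)}C_t$.
\end{lem}

\begin{proof}
We may suppose that $Jg(0)\neq0$ and, by a passage to the limit, that $g$ is holomorphic near the closed ball.
Choose a point $a$ where $(R-|z|)^n|Jg(z)|$ attains its maximum, and put $\delta=R-|a|>0$.
Then $\delta^n|Jg(a)|\geq R^n|Jg(0)|$, and $|Jg|\leq2^n|Jg(a)|$ on the ball $|z-a|<\delta/2$.
On this ball the Schwarz lemma gives
\begin{align*}
|Jg(z)-Jg(a)|\leq(2^n+1)|Jg(a)|\,\frac{2|z-a|}{\delta}.
\end{align*}
Hence $Jg$ has no zero on the ball of radius $r=\delta/2^{n+2}$ about $a$.
The image of this smaller ball therefore misses $\Sigma_t$, and the map $z\mapsto g(a+rz)$ lifts to a holomorphic map $\B^n\to M_t$.
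We get $r^n|Jg(a)|\leq C_t$, which proves the claim.
\end{proof}

In what follows, shrinking $B$ means replacing it by a smaller ball, not necessarily with the same center.
Each $\rho_t$ is an Albanese map.
After shrinking $B$ and composing with translations, we may thus regard the $\rho_t$ as the fibers of the relative Albanese map $\rho:\cM\to\cA$, where $\cA\to B$ is a smooth projective family of abelian varieties.
This does not affect the estimates above.

\begin{prop}\label{prop:family}
After shrinking $B$, there are sections $s=(s_0,s_1,s_2)$ of a line bundle on $\cA$ and a smooth projective family $\cY\to B$ such that each fiber $Y_t$ is a conic bundle of type $s|_{A_t}$, and the sets $Z_t=Z(s|_{A_t})$ have the following properties.
\begin{enumerate}
\item If $t_\nu\to t$ in $B$, then every point of $Z_t$ is a limit of points $p_\nu\in Z_{t_\nu}$.
\item For all $t$ in a dense subset $B^*\subset B$ there is a constant $K_t$ such that $R^n|Jg(0)|\leq K_t$ for all $R>0$ and all holomorphic maps $g:R\B^n\to A_t$ critical over $Z_t$.
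\end{enumerate}
\end{prop}

\begin{proof}
The union $\Sigma\subset\cA$ of the sets $\Sigma_t$ is the image under $\rho$ of the zero set of its fiberwise Jacobian.
It is a closed complex subvariety by Remmert's theorem.
After shrinking $B$, we find a line bundle $L$ on $\cA$ and finite dimensional spaces of sections $V_0$ and $V$ which generate $L$ and $\cI_\Sigma\otimes L$, respectively.
For $s\in V_0\times V\times V$, let $\cZ\subset\cA$ be the set where $s_0\neq0$, $s_1=s_2=0$ and the fiberwise differentials of $s_1/s_0$ and $s_2/s_0$ are independent.
By the implicit function theorem, $\cZ$ is a locally closed submanifold and $\cZ\to B$ is a submersion.
Its fibers are the sets $Z_t$, and (1) follows.

Let $\Sigma^i$ be the irreducible components of $\Sigma$ which map onto $B$.
There are at most countably many of them, and the other components lie over a null set.
By Sard's theorem, there is a point $p_i\in\Sigma^i$ at which $\Sigma$ is smooth and $\Sigma\to B$ is a submersion.
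The fiberwise differentials at $p_i$ of the elements of $V$ span a space of dimension at least two.
Hence the condition $p_i\in\cZ$ holds on a nonempty Zariski open subset of $V_0\times V\times V$.
We fix a triple $s$ which satisfies it for all $i$.

Now $\Sigma^i\setminus\cZ$ is a proper closed subvariety of $\Sigma^i$.
Every irreducible component of a fiber of $\Sigma^i\to B$ has dimension at least $\dim\Sigma^i-\dim B$.
Almost every fiber of $\Sigma^i\setminus\cZ\to B$ has smaller dimension, by Sard's theorem applied to a stratification.
Thus $\Sigma_t\subset\overline{Z_t}$ for almost every $t$.
For these parameters a map critical over $Z_t$ is critical over $\Sigma_t$, and Lemma \ref{lem:jacobian} gives the estimate in (2) on a set $B^*$ of full measure.
This remains so whenever we shrink $B$.

For $t\in B^*$ the set $Z_t$ is nonempty, since otherwise the covering map $\C^n\to A_t$ would violate the estimate.
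As $\cZ\to B$ is open, we may shrink $B$ so that all $Z_t$ are nonempty.
Then none of $s_0,s_1,s_2$ vanishes identically on a fiber.
Let $\cC\subset\cA\times\P^2$ be the manifold defined by
\begin{align*}
s_0u^2=s_1v^2+s_2w^2,\qquad s_0s_1s_2\neq0.
\end{align*}
Over a relatively compact smaller ball, Hironaka's theorem provides a projective resolution $\cY\to\overline{\cC}$ which is an isomorphism over $\cC$.
The critical values of $\cY\to B$ form a proper closed subvariety, so we may shrink $B$ to make this map a submersion.
By a dimension count, almost every fiber $Y_t$ contains the connected set $\cC_t$ as a dense subset.
Ehresmann's theorem then shows that all fibers are connected.
They are conic bundles of the required types.
\end{proof}

The following lemma carries the estimate from $B^*$ over to a residual set, where it takes the form of a lower bound on growth.

\begin{lem}\label{lem:meager}
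Let $\psi:\N\to(0,\infty)$ be any function.
For $j\in\N$, let $F_j(\psi)$ be the set of $t\in B$ such that for every $R\in\N$ there is a holomorphic map $g:R\B^n\to A_t$, critical over $Z_t$, with
\begin{align*}
|Jg(0)|\geq1/j,\qquad\sup_{R\B^n}\|\d g\|\leq j\psi(R).
\end{align*}
Then $F_j(\psi)$ is nowhere dense in $B$.
\end{lem}

\begin{proof}
It is enough to show that the closure of $F_j(\psi)$ misses the dense set $B^*$.
Suppose that $t_\nu\in F_j(\psi)$ converge to $t\in B^*$.
Choose $R\in\N$ with $R^n>jK_t$, and let $g_\nu:R\B^n\to A_{t_\nu}$ be maps as in the statement.
Lift them to maps $G_\nu:R\B^n\to\C^n$ such that the sequence $G_\nu(0)$ is bounded.
Their differentials are uniformly bounded, so a subsequence converges locally uniformly to a holomorphic map $G$ with $|JG(0)|\geq1/j$.

By Proposition \ref{prop:family}\,(2), the induced map $R\B^n\to A_t$ is not critical over $Z_t$.
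Thus there is a point $x$ such that $JG(x)\neq0$ and $G(x)$ lies over $Z_t$.
Let $U$ be a small ball about $x$ on whose closure $JG$ has no zero.
For large $\nu$, the Jacobian $JG_\nu$ has no zero on $U$, and $G_\nu(U)$ contains a fixed neighborhood of $G(x)$.
By Proposition \ref{prop:family}\,(1), this neighborhood contains a point over $Z_{t_\nu}$ for large $\nu$.
Hence $g_\nu$ is not critical over $Z_{t_\nu}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dominant}]
We take the family of Proposition \ref{prop:family}.
If the entries of $t$ lie in $\Q(i)$, then the lattice $\Z^n+t\Z^n$ is commensurable with $\Z[i]^n$, so $Y_t$ is Oka by Lemma \ref{lem:oka}.
Such parameters are dense in $B$.
L\'arusson \cite[Corollary 8]{Lar} proved that the Oka fibers of a proper holomorphic submersion lie over a $G_\delta$ subset of the base.
Thus (1) holds on a dense $G_\delta$ set, and it remains to show that (2) fails only on a meager set.

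Let $k=\dim S$ and fix a dominant holomorphic map $H:\C^k\to S$.
Enumerate as $h_1,h_2,\ldots$ the compositions of $H$ with the affine maps $\C^n\to\C^k$ whose coefficients lie in $\Q(i)$.
If $g:S\to A_t$ is a dominant holomorphic map, then $g\circ H$ is dominant, because the image of $H$ under its regular locus is open and the regular locus of $g$ is dense.
Therefore $J(g\circ h_l)(0)\neq0$ for some $l$.

For $l,R\in\N$, choose $r_{l,R}\geq1$ such that $h_l(R\overline{\B^n})\subset S(r_{l,R})$.
By the mean value inequality, there is a constant $c_{l,R}>0$ such that every holomorphic $1$-form $\eta$ on $S$ satisfies
\begin{align}\label{eq:mean}
\sup_{R\B^n}|h_l^*\eta|^2\leq c_{l,R}\int_{S(r_{l,R})}i\eta\wedge\bar\eta\wedge\beta^{k-1}.
\end{align}
Define
\begin{align*}
\psi_l(R)=\bigl(c_{l,R}(r_{l,R}+1)^{2k-1}\varphi(r_{l,R}+1)\bigr)^{1/2}.
\end{align*}
These functions do not depend on $t$.

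Suppose that $f:S\dashrightarrow Y_t$ is a dominant meromorphic map of growth $\varphi$.
By Lemma \ref{lem:obstruction}, the map $g=\pi\circ f$ is holomorphic, dominant and critical over $Z_t$.
Let $\theta$ be one of the forms $\d z_1,\ldots,\d z_n$ on $A_t$, and put $\eta=g^*\theta$.
Since $Y_t$ is compact, $\pi^*(i\theta\wedge\bar\theta)\leq C\omega$ for some constant $C$.
The inner integral in Definition \ref{defn:growth} increases with the radius, so
\begin{align}\label{eq:area}
\int_{S(r)}i\eta\wedge\bar\eta\wedge\beta^{k-1}\leq C(r+1)^{2k-1}T_f(r+1),\quad r\geq1.
\end{align}
Choose $l$ with $J(g\circ h_l)(0)\neq0$.
By \eqref{eq:mean} and \eqref{eq:area}, there is a constant $C'$ such that $\|\d(g\circ h_l)\|\leq C'\psi_l(R)$ on $R\B^n$ for all $R\in\N$.
Since $g\circ h_l$ is critical over $Z_t$, we have $t\in F_j(\psi_l)$ for large $j$.
The union of the sets $F_j(\psi_l)$ is meager by Lemma \ref{lem:meager}, and Baire's theorem completes the proof.
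\end{proof}

\section{Proof of Theorem \ref{thm:principle}}\label{sec:principle}

We need a dominable affine source and a homotopy class all of whose holomorphic representatives are dominant.
Both come from Jouanolou's device.

\begin{lem}\label{lem:source}
Every projective Oka manifold $Y$ is homotopy equivalent to a dominable affine manifold.
\end{lem}

\begin{proof}
By \cite[Lemme 1.5]{Jou}, there is an affine manifold $S$ with a Zariski locally trivial fibration $S\to Y$ whose fibers are affine spaces.
This map is a homotopy equivalence.
The total space of a holomorphic fiber bundle with Oka base and Oka fiber is Oka \cite[Theorem 5.6.5]{For}.
Hence $S$ is Oka, and approximating a local chart by an entire map shows that it is dominable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:principle}]
Choose one Oka fiber of the family in Theorem \ref{thm:dominant}, and let $S$ be the affine manifold which Lemma \ref{lem:source} associates with it.
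All fibers are diffeomorphic, so all of them are homotopy equivalent to $S$.
Given $\varphi$, let $Y=Y_t$ be a fiber which satisfies both conclusions of Theorem \ref{thm:dominant} for $\varphi$ and $S$.

Let $f:S\to Y$ be a holomorphic homotopy equivalence.
It pulls back the orientation class of $Y$ to a nonzero class.
The orientation class vanishes on the complement of any point, so $f$ is surjective.
By Sard's theorem $f$ is dominant, and therefore it does not have growth $\varphi$.
\end{proof}

\begin{rem}\label{rem:quantifiers}
Fix an affine manifold $S$ and a projective Oka manifold $Y$.
Both have the homotopy type of a finite complex, so there are at most countably many homotopy classes of maps $S\to Y$.
If $f_1,f_2,\ldots$ are holomorphic representatives, then all of them have growth $\varphi(r)=1+\sum_{j\leq r}T_{f_j}(r)$.
Hence no single target can serve for all growth functions in Theorem \ref{thm:principle}.
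\end{rem}

\section{Applications}\label{sec:applications}

\subsection{Growth of dominating sprays}

A dominating spray on $Y$ is a holomorphic map $\sigma:E\to Y$ from a vector bundle over $Y$ whose restriction to each fiber $E_y$ sends the origin to $y$ and is a submersion there.
Forstneri\v{c} and L\'arusson \cite{ForLar} proved that every projective Oka manifold has one.
Each restriction $\sigma|_{E_y}$ is a dominant entire map, so Corollary \ref{cor:entire} shows that their theorem has no version with a growth condition.

\begin{cor}
For every growth function $\varphi$ there is a projective manifold $Y$ which admits a dominating spray, but such that no dominating spray $E\to Y$ has growth $\varphi$ on any fiber of $E$.
\end{cor}

\subsection{Interpolation on large balls}

The phenomenon persists if we ask only for maps on large balls, and allow a different map for each radius.
Let $Y$ be a projective Oka manifold of dimension $N$ with a K\"ahler metric.
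For $y\in Y$ and a linear isomorphism $\lambda:\C^N\to\T_yY$, put
\begin{align*}
m_\lambda(R)=\inf\Bigl\{\sup_{R\B^N}\|\d f\|:f\in\cO(R\B^N,Y),\ f(0)=y,\ \d f_0=\lambda\Bigr\}.
\end{align*}
This number is finite by the Oka principle with jet interpolation.

\begin{cor}
For every growth function $\varphi$ there are a projective Oka manifold $Y$ and a nonempty Zariski open set $U\subset Y$ such that
\begin{align*}
\limsup_{R\to\infty}m_\lambda(R)/\varphi(R)=\infty
\end{align*}
for all $y\in U$ and all linear isomorphisms $\lambda:\C^N\to\T_yY$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:meager} and Theorem \ref{thm:dominant}\,(1), there is an Oka fiber $Y=Y_t$ with $t\notin\bigcup_jF_j(\varphi)$.
Let $U$ be the set where $\pi$ is a submersion.
Given $y\in U$ and $\lambda$, choose a linear isometry $\iota:\C^n\to\C^N$ such that $\d\pi_y\circ\lambda\circ\iota$ is invertible.
For $f$ as in the definition of $m_\lambda(R)$, the map $\pi\circ f\circ\iota$ is critical over $Z_t$ by Lemma \ref{lem:obstruction}.
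Its Jacobian at the origin is a nonzero number independent of $f$ and $R$.
Thus $m_\lambda(R)=O(\varphi(R))$ would imply $t\in F_j(\varphi)$ for large $j$.
\end{proof}

\appendix
\section{Examples of low dimension}

Here we give two examples for the condition of finite order.
They rest on the following fact.

\begin{lem}\label{lem:polynomial}
Let $A=\C^2/\Lambda$ be an abelian surface and $G:\C^m\to\C^2$ be a dominant polynomial map.
Then the induced map $\C^m\to A$ is not critical over any point.
\end{lem}

\begin{proof}
The image of the set where $G$ is a submersion is a nonempty Zariski open subset of $\C^2$.
Every coset of $\Lambda$ is Zariski dense, so it meets this set.
\end{proof}

\begin{ex}\label{ex:surface}
Let $A=\C^2/\Lambda$ be an abelian surface.
The blowup $Y=\Bl_0A$ is Oka \cite[Corollary 6.4.13]{For}.
Its universal cover is the blowup $b:\widetilde Y\to\C^2$ along $\Lambda$, with exceptional curves $E_\lambda$, $\lambda\in\Lambda$.
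The quadric
\begin{align*}
Q=\{z\in\C^3:z_1^2+z_2^2+z_3^2=1\}
\end{align*}
is homotopy equivalent to $S^2$.
Fix $\lambda\in\Lambda\setminus\{0\}$ and consider the homotopy class of maps $Q\to Y$ given by $[E_0]+[E_\lambda]\in H_2(\widetilde Y,\Z)=\pi_2(Y)$.
We claim that it contains no holomorphic map of finite order.

Suppose that $f$ is such a map.
Choose a lift $\tilde f:Q\to\widetilde Y$ representing $[E_0]+[E_\lambda]$, and put $F=b\circ\tilde f$.
The line bundles $\tilde f^*\cO(E_0)$ and $\tilde f^*\cO(E_\lambda)$ have degree $-1$ on $S^2$, so both are nontrivial.

By \eqref{eq:area}, the $L^2$ norm of $\d F$ on $Q(r)$ grows polynomially.
The defining polynomial of $Q$ has constant second derivatives, and its gradient has norm at least $2$ on $Q$.
Near each of its points, $Q$ is therefore a graph of bounded slope over a ball of fixed radius in the tangent plane.
The mean value inequality now shows that $\|\d F\|$ grows polynomially.
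In suitable linear coordinates $Q=\{xy=z^2-1\}$, and
\begin{align*}
P(x,w)=(x,\,w(xw+2),\,xw+1)
\end{align*}
is a polynomial map $\C^2\to Q$ with dense image.
By Liouville's theorem, $F\circ P$ is polynomial.
It factors through $b$, so it is critical over $\Lambda$, and Lemma \ref{lem:polynomial} shows that it is not dominant.

If $F$ is constant, then the image of $\tilde f$ misses $E_0$ or $E_\lambda$, and one of the two line bundles is trivial.
Otherwise $F$ maps $Q$ dominantly into an irreducible algebraic curve in $\C^2$.
Then $\tilde f$ factors through the normalization of the strict transform of this curve.
This is an open Riemann surface, so both line bundles are trivial.
In either case we have a contradiction.
\end{ex}

\begin{ex}\label{ex:threefold}
Let $A$ be a product of two elliptic curves and $s$ be a general triple of sections of a very ample line bundle on $A$.
Then $Z(s)$ is nonempty by Bertini's theorem.
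Let $Y$ be a conic bundle of type $s$.
It is a projective Oka threefold by Lemma \ref{lem:oka}.

Suppose that $f:\C^m\dashrightarrow Y$ is a dominant meromorphic map of finite order.
By \eqref{eq:area}, the mean value inequality and Liouville's theorem, $\pi\circ f$ lifts to a dominant polynomial map $\C^m\to\C^2$.
Lemma \ref{lem:obstruction} says that $\pi\circ f$ is critical over $Z(s)$, which contradicts Lemma \ref{lem:polynomial}.
Thus every dominant meromorphic map from a complex Euclidean space to $Y$ has infinite order.
\end{ex}

\end{document}
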